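# The symmetry gap for all real simple parabolic geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest symmetry dimension of a non-flat regular normal parabolic geometry of type $(G,P)$, for every real simple Lie group $G$ and every parabolic subgroup $P$. The answer is read from the Satake diagram. The universal upper bound of Kruglikov and The is sharp for every non-split real form. In real rank at least three we also classify the submaximally symmetric geometries near non-flat points. There are at most two models for each irreducible curvature type, but continuous families of mixed type occur in arbitrarily high rank.

## 1. Introduction

Let $G$ be a real simple Lie group and $P$ a proper parabolic subgroup, with grading $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak p_+$. Complex simple groups, viewed as real groups, are allowed. A *geometry* means a smooth regular normal parabolic geometry $(\mathcal G\to M,\omega)$ of type $(G,P)$ on a connected manifold. We write $\mathfrak{inf}$ for its Lie algebra of infinitesimal symmetries.

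A geometry is flat exactly when its harmonic curvature $\kappa_H:\mathcal G\to\mathcal H:=H^2_+(\mathfrak g_-,\mathfrak g)$ vanishes. We assume $\mathcal H\ne0$. The *symmetry gap problem* asks for
$$\mathfrak S=\max\{\dim\mathfrak{inf}:\ \kappa_H\not\equiv0\}.$$

For $\phi\in\mathcal H$, define a graded subalgebra $\mathfrak s^\phi\subset\mathfrak g$ by
$$\mathfrak s^\phi_-=\mathfrak g_-,\qquad \mathfrak s^\phi_0=\operatorname{ann}_{\mathfrak g_0}\phi,\qquad \mathfrak s^\phi_i=\{X\in\mathfrak g_i:[X,\mathfrak g_{-1}]\subset\mathfrak s^\phi_{i-1}\}\quad(i>0).$$
Kruglikov and The [KT17] proved that $\mathfrak S\le\mathfrak U:=\max_{\phi\ne0}\dim\mathfrak s^\phi$.

### Previous results

For split groups and for holomorphic geometries, [KT17] computes both $\mathfrak U$ and $\mathfrak S$. Other real forms have been treated one structure at a time:

- conformal structures [KT17, DT14];
- CR hypersurfaces [Kr16];
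- c-projective structures [KMT16];
- almost quaternionic structures [KWZ18].

The paper [Th21] describes the determination of $\mathfrak U$ and its sharpness for general real forms as "still largely open". In the split case of rank at least three, it proves that each irreducible curvature type has at most two submaximal models.

Two general tools are also available. Winther [Wi23], extending [KWZ18], reduced minimal projective orbits of real semisimple groups to orbits of compact groups. Aldape [Al25] used restricted lowest weight vectors to construct non-flat essential geometries in real rank at least three.

### New results

A *component* is an irreducible real $\mathfrak g_0$-submodule $V\subset\mathcal H$. Definition 2.1 attaches to $V$ a parabolic subalgebra $\mathfrak q_V\subset\mathfrak g$, read from the Satake diagram, and an integer $d_V$. Proposition 4.1 gives every value of $d_V$ needed in the following formula.

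**Theorem A.** *For every real simple $G$ and every $P$ with $\mathcal H\neq0$,*
$$\mathfrak U=\max_V\,\bigl(\dim\mathfrak q_V-1-d_V\bigr).$$
*Moreover $\mathfrak S=\mathfrak U$, with only the known split exceptions:*

- *$\mathfrak g=\mathfrak{sl}(3,\mathbb R)$, where $\mathfrak S=3$ and $\mathfrak U=4$;*
- *three-dimensional Lorentzian conformal geometry, where $\mathfrak S=4$ and $\mathfrak U=5$.*

Here are some resulting values. The middle columns refer to a maximizing component. Nodes are numbered as in Bourbaki.

| Geometry | $\dim\mathfrak q_V$ | $d_V$ | $\mathfrak S$ |
|---|---|---|---|
| quaternionic contact, dimension $4n+3$, definite | $2n^2+5n+7$ | $4n-2$ | $2n^2+n+8$ |
| the same, indefinite | $2n^2+n+12$ | $2$ | $2n^2+n+9$ |
| Lie contact, dimension $2n+1\ge7$, definite | $\binom{n+1}2+n+4$ | $n-1$ | $\binom{n+1}2+4$ |
| the same, indefinite | $\binom{n+1}2+6$ | $0$ | $\binom{n+1}2+5$ |
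| $SO^*(2\ell)/P_2$, $\ell\ge5$ | $2\ell^2-9\ell+22$ | $5$ | $2\ell^2-9\ell+16$ |
| $SU(2,m+2)/P_{2,m+2}$, $m\ge1$ | $m^2+4m+9$ | $2m-1$ | $m^2+2m+9$ |
| $E_{6(-14)}/P_2$ | $48$ | $9$ | $38$ |
| $E_{6(-26)}/P_1$ | $54$ | $13$ | $40$ |
| $E_{7(-25)}/P_1$ | $83$ | $13$ | $69$ |
| $E_{7(-25)}/P_7$ | $82$ | $7$ | $74$ |

The second theorem concerns *proper* components (Definition 2.1). In real rank at least three every component is proper, so one may take $\mathcal O=\mathcal H$ there.

**Theorem B.** *Let $\mathcal O\neq0$ be a sum of proper components. Let $\mathfrak U_{\mathcal O}$ be the maximum of $\dim\mathfrak s^\phi$ over $0\ne\phi\in\mathcal O$, and call the maximizers extremal.*

1. *For each extremal $\phi$ there is a geometry with $\dim\mathfrak{inf}=\mathfrak U_{\mathcal O}$ and $\kappa_H(u)=\phi$ at some $u\in\mathcal G$. Near the base point of $u$ it is locally homogeneous and unique up to isomorphism. Thus these local models are classified by the extremal elements up to $G_0$-conjugacy.*
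2. *If the real rank is at least three and $\mathcal O$ is irreducible, there are at most two such models.*
3. *For $SO^*(2\ell)/P_2$ with $\ell\ge5$, the submaximally symmetric geometries have at least two continuous moduli.*

We do not classify models for non-proper components, which occur only in real rank one and two, or near zeros of $\kappa_H$.

The proof has three parts. We compute $\mathfrak s^\phi$ on the lowest restricted weight space of each component (§3) and solve the resulting compact orbit problems (§4). We then extend the deformation of [KT17] and the weight argument of [Th21] to all proper components (§5). Finally we treat real rank one and two, where three infinite families require different models (§6).

## 2. Preliminaries

### Symmetry algebras

We regard the curvature $\kappa_u\in\Lambda^2\mathfrak p_+\otimes\mathfrak g$ as a $\mathfrak g$-valued 2-form on $\mathfrak g$ that vanishes on insertion of $\mathfrak p$. We identify $\mathcal H$ with the positive-degree part of $\ker\partial\cap\ker\partial^*$. The following facts come from [ČS09, KT17, KT18] and are collected in [Th21, §2].

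**(F1)** For every $u\in\mathcal G$, the map $\omega_u$ is injective on $\mathfrak{inf}$. Its image $\mathfrak f$ is a Lie algebra under $[\cdot,\cdot]-\kappa_u$. Moreover $(\mathfrak f\cap\mathfrak p)\cdot\kappa_u=0$ and $\operatorname{gr}\mathfrak f\subset\mathfrak s^{\kappa_H(u)}$. Moving $u$ by $\exp\mathfrak p_+$ conjugates $(\mathfrak f,\kappa_u)$ and fixes $\kappa_H(u)$.

**(F2)** If $\mathfrak f+\mathfrak p=\mathfrak g$, the geometry is locally homogeneous near $u$ and is locally determined by $(\mathfrak f,\kappa_u)$. The lowest nonzero homogeneous part of $\kappa_u$ then equals the part of $\kappa_H(u)$ of that degree.

**(F3)** Conversely, let $\mathfrak f\subset\mathfrak g$ be a subspace with $\mathfrak f+\mathfrak p=\mathfrak g$, and let $\kappa\in\ker\partial^*$ have only positive degrees. If $[\cdot,\cdot]-\kappa$ is a Lie bracket on $\mathfrak f$, there is a geometry with $\dim\mathfrak{inf}\ge\dim\mathfrak f$ and $\kappa_u=\kappa$ at some $u$.

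### Restricted roots and Kostant's theorem

Fix a Cartan involution $\theta$ and a restricted root decomposition
$$\mathfrak g=\mathfrak n_-\oplus\mathfrak m\oplus\mathfrak a\oplus\mathfrak n_+ ,$$
with simple restricted roots $\Pi$. The algebra $\mathfrak m$ is compact. The parabolic $\mathfrak p$ corresponds to a nonempty subset $I\subset\Pi$, and its grading element $Z\in\mathfrak a$ equals $1$ on $I$ and $0$ on $\Pi\setminus I$. Removing terms degree by degree gives the following normalization.

**(F4)** If $H\in\mathfrak a$ and $N\in\mathfrak p_+$, then $H+N$ is conjugate under $\exp\mathfrak p_+$ to $H+N'$, with $N'\in\mathfrak p_+$ and $[H,N']=0$.

Choose compatible simple roots $\alpha_i$ of $\mathfrak g_{\mathbb C}$. A bar denotes restriction to $\mathfrak a$. Node $i$ of the Satake diagram is black if $\bar\alpha_i=0$, and crossed if $\bar\alpha_i\in I$.

For $j\neq k$, call $w=(jk):=s_js_k$ *admissible* if $j$ is crossed and $k$ is crossed or adjacent to $j$. By Kostant's theorem [Ko61], the complexified harmonic space is a sum of pairwise non-isomorphic irreducible $\mathfrak g_0$-modules. There is one for each admissible $w$ and each highest root $\lambda$ of a simple ideal of $\mathfrak g_{\mathbb C}$. Its lowest weight vector and lowest weight are
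$$\phi_0=x_{\alpha_j}\wedge x_{s_j\alpha_k}\otimes x_{-w\lambda},$$
$$\mu=\rho-w(\lambda+\rho)=-\lambda+(r_j+1)\alpha_j+(r_k+1)s_j\alpha_k. \tag{1}$$
Here $x_\alpha$ is a root vector and $r_i=\langle\lambda,\alpha_i^\vee\rangle$.

A component $V$ complexifies to one of these modules with $\mu(Z)>0$, or to a conjugate pair of them. Put $\nu=\bar\mu$, and let $W\subset V$ be the subspace killed by $\mathfrak n_-\cap\mathfrak g_0$. Then $W$ is the lowest restricted weight space of $V$, and its weight is $\nu$. It is an irreducible real $\mathfrak m$-module. Its complexification is the $\mathfrak m$-module generated by $\phi_0$, together with the conjugate module.

**Definition 2.1.** For $\beta\in\Pi$, let $D_\beta$ consist of the white nodes restricting to $\beta$ and all connected components of black nodes adjacent to them. Set
$$\Theta=\{\beta\in\Pi:\ \langle\mu,\alpha_i^\vee\rangle=0\text{ for all }i\in D_\beta\}.$$
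Let $\mathfrak n_\Theta$ be the sum of the positive restricted root spaces with roots in the span of $\Theta$. Define
$$\mathfrak q_V=\mathfrak n_-\oplus\mathfrak m\oplus\mathfrak a\oplus\mathfrak n_\Theta,\qquad d_V=\min_{0\ne\phi\in W}\dim(\mathfrak m\cdot\phi).$$
Call $V$ *proper* if $\Pi\not\subset\{\bar\alpha_j,\bar\alpha_k\}$.

## 3. The formula for $\mathfrak U$

Let $\mathfrak U_V$ be the maximum of $\dim\mathfrak s^\phi$ on $V\setminus0$. If $\phi=\sum\phi_i$ is the decomposition into components, then $\mathfrak s^\phi=\bigcap\mathfrak s^{\phi_i}$. Hence $\mathfrak U=\max_V\mathfrak U_V$.

The first lemma uses the degeneration argument of [KWZ18, Wi23].

**Lemma 3.1.** *Every $0\neq\phi\in V$ with $\dim\mathfrak s^\phi=\mathfrak U_V$ is conjugate under $G_0^\circ$ to an element of $W$.*

*Proof.* The orbit of $\phi$ spans $V$, so we may assume that its $W$-component $\psi$ is nonzero. Choose $H\in\mathfrak a$ negative on $\Pi\setminus I$. Adding a multiple of $Z$, arrange $\nu(H)=0$. Then $\exp(tH)\phi\to\psi$ as $t\to\infty$.

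For $i\ge0$, the space $\mathfrak s_i^\phi$ is the kernel of a linear map depending linearly on $\phi$. Hence $\dim\mathfrak s_i^\psi\ge\dim\mathfrak s_i^\phi$, and maximality forces equality for all $i$. In particular the orbits of $\phi$ and $\psi$ have equal dimension. The orbit of $\phi$ is semialgebraic, so its frontier has smaller dimension. Therefore $\psi$ lies in that orbit. ∎

**Proposition 3.2.** *For $0\ne\phi\in W$, with annihilator $\mathfrak m_\phi$ in $\mathfrak m$,*
$$\mathfrak s^\phi=\mathfrak n_-\oplus\mathfrak m_\phi\oplus\ker\nu\oplus\mathfrak n_\Theta .$$
*Moreover $\nu\perp\Theta$, and $\mathfrak s^\phi\cap\mathfrak p$ annihilates $\phi$ as a tensor in $\Lambda^2\mathfrak p_+\otimes\mathfrak g$.*

*Proof.* Write $\mathfrak s=\mathfrak s^\phi$. It contains $\mathfrak n_-$ and is normalized by $\mathfrak a$. Give tensors the inner product defined by $\theta$. Then $\mathfrak m$ acts by skew operators, while $\mathfrak a$ acts on $W$ by real scalars. So the zero weight space of $\mathfrak s$ is $\mathfrak m_\phi\oplus\ker\nu$.

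Suppose $0\ne X\in\mathfrak s\cap\mathfrak g_\gamma$ with $\gamma>0$. Then $X$ and $\theta X$ generate a copy of $\mathfrak{sl}(2,\mathbb R)$ in $\mathfrak s$. Its Weyl element preserves $\mathfrak s$ and maps $\mathfrak g_{-\gamma}$ onto $\mathfrak g_\gamma$. Thus $\mathfrak g_\gamma\subset\mathfrak s$.

It follows that $\mathfrak s+\mathfrak m+\mathfrak a$ is a subalgebra containing the minimal parabolic $\mathfrak n_-\oplus\mathfrak m\oplus\mathfrak a$. Such a subalgebra is determined by the simple root spaces it contains. It remains to show, for $\beta\in\Pi$, that $\mathfrak g_\beta\subset\mathfrak s$ exactly when $\beta\in\Theta$.

The space $\mathfrak i_\beta=[\mathfrak g_\beta,\mathfrak g_{-\beta}]$ is an ideal of $\mathfrak m\oplus\mathfrak a$. So it kills $\phi$ if and only if it kills $W$. This happens if and only if $\mu$ vanishes on the coroots of all roots restricting to $\beta$. Those roots have connected support, and they span the same space as the $\alpha_i$ with $i\in D_\beta$. Therefore
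$$\mathfrak i_\beta\cdot\phi=0\iff\beta\in\Theta .$$
In particular $\mathfrak g_\beta\subset\mathfrak s$ implies $\beta\in\Theta$. Since $\mathfrak i_\beta$ contains the coroot of $\beta$, we also get $\nu\perp\Theta$.

Conversely, let $\beta\in\Theta$. Since $w^{-1}\alpha_j<0$, formula (1) gives $\langle\mu,\alpha_j^\vee\rangle>0$. The same holds for $k$ if $k$ is not adjacent to $j$. Hence $w$ is still admissible for $I\setminus\{\beta\}$.

Kostant's theorem for that parabolic gives the same subspace $W\subset\Lambda^2\mathfrak g\otimes\mathfrak g$, so $\mathfrak g_{-\beta}\cdot\phi=0$. For $X\in\mathfrak g_\beta$ we obtain
$$\|X\cdot\phi\|^2=-\langle[\theta X,X]\cdot\phi,\phi\rangle=0 .$$
Thus $\mathfrak n_\Theta$ kills the tensor $\phi$. If $\beta\notin I$, this gives $\mathfrak g_\beta\subset\mathfrak s_0$. If $\beta\in I$, then
$$[\mathfrak g_\beta,\mathfrak g_{-1}]\subset\mathfrak i_\beta+(\mathfrak n_-\cap\mathfrak g_0)\subset\mathfrak s_0,$$
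so $\mathfrak g_\beta\subset\mathfrak s_1$. ∎

Together, these two results give
$$\mathfrak U_V=\dim\mathfrak q_V-1-d_V, \tag{2}$$
which proves the first assertion of Theorem A.

## 4. The numbers $d_V$

We use the following notation, omitting ideals of $\mathfrak m$ that act trivially.

- $[a_1,\dots,a_r]$ is the real form of the $\mathfrak{sp}(1)^r$-module $S^{a_1}\mathbb C^2\otimes\dots\otimes S^{a_r}\mathbb C^2$.
- $S_0^a\mathbb R^m$ is the space of harmonic polynomials of degree $a$.
- $Y_m$ is the $\mathfrak{so}(m)$-module of trace-free tensors of Young type $(2,1)$.

We write $\ell$ for the rank of $\mathfrak g_{\mathbb C}$. Modules of $\mathfrak{so}(8)$ are named up to triality.

**Proposition 4.1.** *Suppose the Satake diagram has no black nodes. If $\mu$ is invariant under its arrows, then $W=\mathbb R$ and $d_V=0$. Otherwise $W=\mathbb C$ and $d_V=1$.*

*For all other $\mathfrak g$, every component appears in the following table, up to complex conjugation.*

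| $\mathfrak g$ | $w$ | $W$ | $d_V$ |
|---|---|---|---|
| $\mathfrak{sl}(n,\mathbb H)$, $n\ge3$ | $(j,j\pm1)$, $j=2$ or $2n-2$ | $[1,3]$ | $5$ |
| | $(j,j\pm1)$, other even $j$ | $[1,1,2]$ | $5$ |
| $\mathfrak{so}(1,n+1)$, $n\ge3$ | all | Cotton or Weyl tensors | $2$ if $n=4$; $6$ if $n=6$; else $2n-4$ |
| $\mathfrak{so}(p,p+m)$, $p\ge2$, $m\ge3$ | $(12),(21)$, $p=2$ | $S^2_0\mathbb R^m$, $S^3_0\mathbb R^m$ | $m-1$ |
| | $(23)$, $p=2$; also $(24)$ if $m=4$ | $Y_m$; its halves if $m=4$ | $\ge m-1$ |
| | $(23),(32)$, $p=3$ | $\mathbb R^m$, $S^3_0\mathbb R^m$ | $m-1$ |
| | $(12),(21)$, $p\ge3$; $(23),(32)$, $p\ge4$ | $\mathbb R$ | $0$ |
| $\mathfrak{su}(p,p+m)$, $m\ge2$ | $(1\ell)$, $p=1$ | real harmonics of bidegree $(2,2)$ | $2m-2$ |
| | $(12)$, $p=1$ | Young type $(2,1)$ on $\mathbb C^m$ | $\ge2m-2$ |
| | $(12),(21)$, $p=2$ | $\mathbb C^m$, $S^3\mathbb C^m$ | $2m-1$ |
| | $(12),(21)$, $p\ge3$ | $\mathbb C$ | $1$ |
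| | $(1\ell)$, $p\ge2$ | $\mathbb R$ | $0$ |
| $\mathfrak{sp}(p,p+m)$, $\ell\ge3$ | $(21)$, $p=1$ | real form of $S^4\mathbb C^{2m}$ | $4m-2$ |
| | $(21)$, $p\ge2$ | $[4]$ | $2$ |
| | $(23)$, $p=m=1$ | $[1,5]$ | $5$ |
| | $(\ell-1,\ell)$, $m=1$, $p\ge2$ | $[1,2,3]$ | $6$ |
| | $(\ell,\ell-1)$, $m=0$ | $[2,2]$ | $3$ |
| $\mathfrak{so}^*(2\ell)$, $\ell\ge5$ | $(21),(23)$ | $[1,3]$, $[3,1]$ | $5$ |
| | $(\ell,\ell-2)$, $\ell$ even | $[1,1]$ | $3$ |
| $\mathfrak e_{6(-14)}$ | $(24)$ | $Y_6$ | $9$ |
| $\mathfrak e_{6(-26)}$ | $(13),(65)$ | $Y_8$ | $13$ |
| $\mathfrak e_{7(-25)}$ | $(13)$ | $Y_8$ | $13$ |
| | $(76)$ | $\mathbb R^8$ | $7$ |
| $\mathfrak e_{7(-5)}$ | $(13)$ | $\mathbb R$ | $0$ |
| $\mathfrak e_{8(-24)}$ | $(87)$ | $\mathbb R$ | $0$ |

The two inequalities suffice for Theorem A. Both components have $\Theta=\emptyset$. They always occur together with $(21)$ and $(1\ell)$ respectively, and for those $\mathfrak U_V$ is at least as large.

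*Proof.* Without black nodes $\mathfrak m$ is abelian, and the first assertion is immediate. Assume there are black nodes, so that $\mathfrak g_{\mathbb C}$ is simple.

**Step 1: the possible $w$.** Write $\lambda=\sum n_i\alpha_i$ and $\mu=\sum\mu_i\alpha_i$. Put $\delta_i=r_i+1-n_i$. By (1),
$$\mu_j=\delta_j-(r_k+1)\langle\alpha_k,\alpha_j^\vee\rangle,\qquad\mu_k=\delta_k,\qquad\mu_i=-n_i\quad(i\ne j,k).$$
Positive degree requires $\mu_j>0$ or $\mu_k>0$. We have $\delta_k>0$ only at the end nodes in type $A$ and at node 1 in type $C$. In those cases either $j$ is adjacent to $k$ and $\mu_j>0$, or $j$ and $k$ can be exchanged. So we may assume $\mu_j>0$. This leaves:

- Type $A$: adjacent pairs, or $j\in\{1,\ell\}$.
- Types $B$ and $D$: $(12),(21),(23),(32)$, and $j$ a spin node with $k$ its neighbour; also $(24)$ in $D_4$.
- Type $C$: $j=1$, or $(21),(\ell-1,\ell),(\ell,\ell-1)$.
- $E_6$: $(13),(65),(24)$. $E_7$: $(13),(76)$. $E_8$: $(87)$. $F_4$: $(12)$.

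The node $j$ must be white. The black nodes are:

- the odd nodes for $\mathfrak{sl}(n,\mathbb H)$, and the odd nodes $i<\ell$ for $\mathfrak{so}^*(2\ell)$;
- the nodes $i>p$ for $\mathfrak{so}(p,p+m)$, and $p<i<\ell+1-p$ for $\mathfrak{su}(p,p+m)$;
- all nodes except $2,4,\dots,2p$ for $\mathfrak{sp}(p,p+m)$;
- $\{3,4,5\}$ for $\mathfrak e_{6(-14)}$, $\{2,5,7\}$ for $\mathfrak e_{7(-5)}$, $\{1,2,3\}$ for $\mathfrak f_{4(-20)}$, and $\{2,3,4,5\}$ for the other three exceptional forms.

Nodes $i,i'$ joined by an arrow are crossed together and contribute $\mu_i+\mu_{i'}$ to the degree. For $\mathfrak{su}(p,p+m)$, positivity therefore requires $\mu_j\ge2$ or $k=j'$. This leaves $(12),(21),(1\ell)$ and their conjugates. The same observation removes the spin nodes of $\mathfrak{so}^*(2\ell)$ for odd $\ell$, and removes $(13),(65)$ for $\mathfrak e_{6(-14)}$. What remains is the second column.

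**Step 2: the modules $W$.** In standard coordinates, (1) gives the following weights $\mu$, up to diagram symmetry.

- Type $A$:
  - $(12)$: $2e_1-2e_2-e_3+e_{\ell+1}$;
  - $(21)$: $e_1+e_2-3e_3+e_{\ell+1}$;
  - $(1\ell)$: $e_1-2e_2+2e_\ell-e_{\ell+1}$;
  - $(j,j-1)$ with $2<j<\ell$: $-e_1+e_{j-1}+e_j-2e_{j+1}+e_{\ell+1}$.
- Types $B$ and $D$:
  - $(12)$: $2e_1-2e_2-2e_3$;
  - $(21)$: $e_2-3e_3$;
  - $(23)$: $-e_1+2e_2-2e_3-e_4$, with $e_4=0$ in $B_3$;
  - $(32)$: $-e_1+e_2+e_3-3e_4$;
  - $(\ell,\ell-2)$: $-e_1-e_2+e_{\ell-2}+e_{\ell-1}+2e_\ell$.
- Type $C$:
  - $(21)$: $e_1+e_2-4e_3$;
  - $(\ell-1,\ell)$: $-2e_1+3e_{\ell-1}-e_\ell$;
  - $(\ell,\ell-1)$: $-2e_1+e_{\ell-1}+3e_\ell$.

In type $E$, in terms of the fundamental weights $\lambda_i$, they are:

- $E_6$: $3\lambda_1-\lambda_2-\lambda_4$ for $(13)$, and $4\lambda_2-\lambda_3-\lambda_4-\lambda_5$ for $(24)$;
- $E_7$: $4\lambda_1-\lambda_3-\lambda_4$ for $(13)$, and $3\lambda_7-\lambda_1-\lambda_5$ for $(76)$;
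- $E_8$: $4\lambda_8-\lambda_6-\lambda_7$.

Restricting to $\mathfrak m$ gives the third column. Here we use multiplicity one: the module generated by $\phi_0$ equals its conjugate exactly when it is self-dual over $\mathfrak m$. For $\mathfrak{su}(p,p+m)$ with $p\ge2$, the central element $i\operatorname{diag}(1,-1,0,\dots,0,-1,1)$ of $\mathfrak m$ acts nontrivially on $(12)$ and $(21)$.

**Step 3: minimal orbits.** The row $\mathfrak{so}(1,n+1)$ is contained in [DT14, §1]. For the other rows we use these classical facts, which follow from the classification of maximal subalgebras [Dy52]; see also [Ma66].

- A proper subalgebra of $\mathfrak{so}(m)$, $m\geq3$, of codimension at most $m-1$ is the standard $\mathfrak{so}(m-1)$, or $\mathfrak{su}(2),\mathfrak u(2)\subset\mathfrak{so}(4)$, or $\mathfrak{spin}(7)\subset\mathfrak{so}(8)$.
- A proper subalgebra of $\mathfrak{su}(m)$ has codimension at least $2m-2$, except for $\mathfrak{sp}(2)\subset\mathfrak{su}(4)$.
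- The proper subalgebras of $\mathfrak{so}(6)$ of dimension at least 7 are $\mathfrak{so}(5)$, $\mathfrak u(3)$, $\mathfrak{su}(3)$ and $\mathfrak{so}(4)\oplus\mathfrak{so}(2)$.
- The proper subalgebras of $\mathfrak{so}(8)$ of dimension at least 15 are $\mathfrak{so}(7)$, $\mathfrak{spin}(7)$, $\mathfrak{so}(6)\oplus\mathfrak{so}(2)$, $\mathfrak u(4)$, $\mathfrak{su}(4)$ and $\mathfrak{so}(6)$.

*(a) Harmonic polynomials.* A group transitive on the sphere fixes no nonzero harmonic polynomial of positive degree. Hence $d_V=m-1$ for $S_0^a\mathbb R^m$, and every minimizer is conjugate into the line fixed by $\mathfrak{so}(m-1)$.

*(b) Unitary modules.* The group $Sp(2)$ contains $-1$ and is transitive on $S^7$. It therefore fixes no line in any of the four nontrivial $\mathfrak{su}(m)$-modules in the table. This gives the lower bound $2m-2$. In bidegree $(2,2)$, the $U(1)\times U(m-1)$-invariant harmonic attains it.

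On $S^a\mathbb C^m$ the centre of $\mathfrak m$ rotates each complex line. So the orbit dimension is one more than that of the $SU(m)$-orbit of the line. It is thus at least $2m-1$, with equality for $z_1^a$.

*(c) The modules $[a_1,\dots,a_r]$.* Up to conjugacy, a subalgebra of $\mathfrak{sp}(1)^r$ is a sum of diagonal copies of $\mathfrak{sp}(1)$ on disjoint sets of factors and an abelian algebra in the remaining factors. If it kills a nonzero vector, no diagonal copy involves just one factor, or just two factors with different $a_i$. The Clebsch–Gordan rule now gives the largest annihilators:

| Module | Largest annihilator | Its fixed space |
|---|---|---|
| $[4]$ | $\mathfrak u(1)$ | a line |
| $[1,1]$, $[2,2]$, $[1,2,3]$ | the full diagonal | a line |
| $[1,1,2]$ | the diagonal of the first two factors, plus $\mathfrak u(1)$ | a line |
| $[1,3]$, $[1,5]$ | the kernel of a weight in a maximal torus | a plane rotated by the torus |

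For $[1,3]$ there are two conjugacy classes of such kernels, given by the weights $(1,1)$ and $(1,3)$. The value $d_V=5$ for this module is also in [KWZ18].

*(d) The modules $Y_m$.* For $m\ne4$, the first fact above gives $d_V\ge m-1$. The halves of $Y_4$ are $[1,3]$ and $[3,1]$, which have $d_V=5$.

Now let $m=6$ or $8$. By the branching rule, $SO(m-1)$ fixes no nonzero vector of $Y_m$, and $SO(m-2)$ fixes exactly a plane. A subgroup containing $-1$ fixes no nonzero 3-tensor. The only $SU(3)$-invariant 3-tensors on $\mathbb R^6$ are 3-forms.

These observations exclude every listed subalgebra of $\mathfrak{so}(6)$, and every listed subalgebra of $\mathfrak{so}(8)$ except the standard $\mathfrak{so}(6)$. Hence $d_V=2m-3$. The fixed plane is rotated by $SO(2)$, because $SO(m-2)\times SO(2)$ contains $-1$.

*(e) Quartics.* The quartic $x_1^2y_1^2$ is real and is killed by $\mathfrak u(1)\oplus\mathfrak{sp}(m-1)$, which has codimension $4m-2$. Suppose that some $\mathfrak k\subset\mathfrak{sp}(m)$ of codimension at most $4m-3$ kills a quartic $f\ne0$.

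Suppose first that $\mathfrak k$ preserves a quaternionic subspace of dimension $0<r<m$. Then $\mathfrak k$ has codimension at most one in $\mathfrak{sp}(r)\oplus\mathfrak{sp}(m-r)$, so it equals this compact semisimple algebra. But that algebra has no invariant quartic, since its complexification has an open orbit.

If $\mathfrak k$ is irreducible over $\mathbb H$ but reducible over $\mathbb C$, it lies in $\mathfrak u(m)$. This has codimension $m(m+1)\ge4m-2$, a contradiction.

So $\mathfrak k$ is irreducible on the space $A\cong\mathbb C^{2m}$ of linear forms. Identify $\mathfrak{sp}(2m,\mathbb C)$ with $S^2A$, acting by the Poisson bracket. The products $uv$ form a closed cone of dimension $4m-1$, so $\mathfrak k_{\mathbb C}$ contains some $uv\neq0$. The equation $u\{v,f\}+v\{u,f\}=0$ shows that $\{u,f\}=gu$ for a quadric $g$.

The points $[x]\in\mathbb P(A)$ for which $x$ divides $\{x,f\}$ form a projective variety invariant under $\exp\mathfrak k$. On this variety the map $[x]\mapsto\{x,f\}/x$ is regular, hence locally constant. The orbit of $u$ is connected and spans $A$, so $\{x,f\}=gx$ for all $x\in A$. Then $0=\{uv,f\}=2guv$. Thus $g=0$ and $f=0$, a contradiction. ∎

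## 5. Proper components: proof of Theorem B

The next lemma extends the deformation in [KT17, §4.1].

**Lemma 5.1.** *Let $\phi$ be a sum of vectors from the spaces $W$ of some components. Suppose that $\phi$ takes values in $\mathfrak n_-$ and that the cyclic sum of $\phi(\phi(x,y),z)$ vanishes. Then there is a geometry with $\kappa_H(u)=\phi$ and $\dim\mathfrak{inf}=\dim\mathfrak s^\phi$.*

*Proof.* Since $\mathfrak n_-\subset\mathfrak s^\phi$, the operation $[\cdot,\cdot]-\phi$ preserves $\mathfrak s^\phi$. In its Jacobi identity, the term quadratic in $\phi$ vanishes by assumption.

On three arguments from $\mathfrak g_-$, the linear term is $\pm\partial\phi=0$. If one argument $X$ lies in $\mathfrak s^\phi\cap\mathfrak p$, the linear term is $\pm(X\cdot\phi)(y,z)$, which vanishes by Proposition 3.2. Now apply (F3) and (F1). ∎

The form of $\phi_0$ shows that $W\subset\mathfrak g_{\beta_1}\wedge\mathfrak g_{\beta_2}\otimes\mathfrak g_{-\gamma}$, where
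$$(\beta_1,\beta_2,\gamma)=(\bar\alpha_j,\ \overline{s_j\alpha_k},\ \overline{w\lambda}).$$
So Lemma 5.1 applies to every $\phi\in W$, and gives $\mathfrak S\ge\mathfrak U_V$, whenever
$$\gamma\text{ is a positive restricted root different from }\beta_1\text{ and }\beta_2. \tag{$*$}$$

Suppose $V$ is proper, and choose $\beta\in\Pi\setminus\{\bar\alpha_j,\bar\alpha_k\}$. Let $n>0$ be the coefficient of $\beta$ in the highest restricted root $\bar\lambda$. Its coefficients in $\beta_1,\beta_2,\gamma,\nu$ are $0,0,n,-n$. Hence **every proper component satisfies $(*)$**.

Every restricted weight of $\Lambda^\bullet\mathfrak p_+\otimes\mathfrak g$ has $\beta$-coefficient at least $-n$. So for proper $V$ we also have:
$$\text{if }r\nu\text{ is a weight of }\Lambda^\bullet\mathfrak p_+\otimes\mathfrak g,\text{ then }r\le1. \tag{3}$$

### Proof of part 1

*Normal form.* Let $\phi=\sum\phi_i$ be extremal, with $0\neq\phi_i\in V_i$. By maximality, $\mathfrak s:=\mathfrak s^\phi$ equals $\mathfrak s^{\phi_i}$ for every $i$. By Lemma 3.1 we may assume $\phi_1\in W_1$.

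Then $\mathfrak n_-\cap\mathfrak g_0$ and $\ker\nu_1$ kill every $\phi_i$. So $\phi_i\in W_i$, and $\nu_i$ is a multiple of $\nu_1$. The multiple is positive, because both weights have positive degree. Applying (3) in both directions shows that all the $\nu_i$ equal one weight $\nu$.

*Existence.* By $(*)$, $\phi$ takes values in $\mathfrak n_-$. The cyclic sum of $\phi(\phi(x,y),z)$ is an element of $\Lambda^3\mathfrak p_+\otimes\mathfrak g$ of weight $2\nu$, so it vanishes by (3). Lemma 5.1 applies.

*Uniqueness.* We first show that some $\beta\in\Pi\setminus\Theta$ has a negative coefficient in $\nu$. Otherwise write $\nu=\nu'+\nu''$, where $\nu''\in\operatorname{span}\Theta$ and $\nu'$ is a nonnegative combination of $\Pi\setminus\Theta$. Since $\nu\perp\Theta$, the vector $\nu''$ is dominant for $\Theta$, so its coefficients are nonnegative. Then $\nu$ has no negative coefficient, contrary to properness. Fix such a $\beta$.

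Now take a geometry with $\kappa_H(u)=\phi$ and $\dim\mathfrak{inf}=\dim\mathfrak s$. By (F1), $\operatorname{gr}\mathfrak f=\mathfrak s$, so (F2) applies.

Choose $H\in\ker\nu$ generic, so that a restricted weight of $\mathfrak g^{\otimes3}$ vanishes on $H$ only if it lies in $\mathbb R\nu$. The coefficients of $\nu$ have both signs, so no restricted root vanishes on $H$. Since $H\in\operatorname{gr}\mathfrak f$, fact (F4) lets us move $u$ so that $H\in\mathfrak f$. Then $[H,\mathfrak f]\subset\mathfrak f$ and $H\cdot\kappa_u=0$.

Choose an $\mathfrak a$-invariant complement $\mathfrak s'\subset\mathfrak m\oplus\mathfrak a\oplus\mathfrak n_+$ to $\mathfrak s$. The space $\mathfrak f$ is the graph of a degree-raising map $D:\mathfrak s\to\mathfrak s'$ commuting with $\operatorname{ad}H$. So $D$ is a sum of terms of weight $r\nu$ with $r>0$, and each such term strictly lowers the $\beta$-coefficient. But that coefficient is at most $0$ on $\mathfrak s$, by Proposition 3.2, and at least $0$ on $\mathfrak s'$. Hence $D=0$ and $\mathfrak f=\mathfrak s$.

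Likewise $\kappa_u$ is a sum of terms of weight $r\nu$, and (3) gives $r\le1$. By (F2), the lowest nonzero term has $r=1$ and equals $\phi$. Thus $(\mathfrak f,\kappa_u)=(\mathfrak s,\phi)$, and (F2) gives uniqueness.

Finally, the $G_0$-orbit of $\kappa_H(u)$ is an invariant of the germ at the base point. This proves the classification.

### Proof of part 2

By Lemma 3.1 and Proposition 3.2, it suffices to count the rays in $W$ with smallest $\mathfrak m$-orbit, up to $\exp\mathfrak m$. Positive rescaling is supplied by $\exp\mathbb RZ$.

In real rank at least three, $W$ is one of
$$\mathbb R,\ \mathbb C,\ \mathbb R^m,\ S_0^3\mathbb R^m,\ [4],\ [1,1],\ [2,2],\ [1,3],\ [1,1,2],\ [1,2,3],\ Y_8 .$$
Step 3 of §4 shows that every minimizer is conjugate into one fixed line or into one rotated plane, except for $[1,3]$, where there are two rotated planes. Each case gives at most two classes of rays.

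### Proof of part 3

Here $\mathcal H$ has two components, $(21)$ and $(23)$, and both are proper. Their weights are $e_2-3e_3$ and $-e_1+2e_2-2e_3-e_4$. These have the same restriction $\nu$, because $\bar e_1=\bar e_2$ and $\bar e_3=\bar e_4$. Both components have $\Theta=\Pi\setminus\{\bar\alpha_2,\bar\alpha_4\}$. Their spaces $W$ are $[1,3]$ and $[3,1]$, for the same two factors of $\mathfrak m$.

Let $R\cong\mathbb R^4$ be the sum of their two planes of torus weight $\pm(1,1)$. By Proposition 3.2, all nonzero $\phi\in R$ are extremal and have the same algebra $\mathfrak s^\phi=\mathfrak s$. An element of $G_0$ carrying one of them to another therefore normalizes $\mathfrak s_0$.

Since $\mathfrak s_0$ contains the regular element $H$ used above, its normalizer in $\mathfrak g_0$ is $\mathfrak s_0+\mathfrak a+\mathfrak t$. Here $\mathfrak t$ is the maximal torus of the two factors. This normalizer has dimension $\dim\mathfrak s_0+2$. So each isomorphism class meets the four-dimensional family $R\setminus0$ in a set of dimension at most two. ∎

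## 6. Real rank one and two: end of the proof of Theorem A

Section 5 proves $\mathfrak S=\mathfrak U$ in real rank at least three. The split cases, including the exceptions, are in [KT17, §4]. For the remaining algebras we need a second construction.

**Lemma 6.1.** *Suppose $\mathfrak g_{\mathbb C}$ is simple and $(\mathfrak g,\mathfrak p)$ is not of projective or contact projective type. Let $\mathfrak f$ be a finite-dimensional filtered Lie algebra whose associated graded algebra is a graded subalgebra of $\mathfrak g$ containing $\mathfrak g_-$. Then there is a geometry with $\dim\mathfrak{inf}\ge\dim\mathfrak f$.*

*If this geometry is flat, there is an injective homomorphism $\iota:\mathfrak f\to\mathfrak g$ with $\iota(X)\in\operatorname{gr}_0X+\mathfrak p_+$ for all $X\in\mathfrak f^0$.*

*Proof.* The local homogeneous space of $(\mathfrak f,\mathfrak f^0)$ has an invariant tangent filtration with symbol $\mathfrak g_-$. The isotropy acts on the symbol through $\mathfrak g_0$, so we obtain an invariant regular infinitesimal flag structure. The action is effective, because no nonzero element of $\mathfrak p$ commutes with $\mathfrak g_-$.

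For these types, regular infinitesimal flag structures are categorically equivalent to regular normal geometries [ČS09, Theorem 3.1.14]. So the symmetries lift to a geometry. If it is flat, evaluating $\omega$ on them at a point over the given frame yields $\iota$, by (F1). ∎

### 6.1 Real rank one

Here $\Theta=\emptyset$ for every component. For $\mathfrak{sl}(2,\mathbb R)$ and $\mathfrak f_{4(-20)}$ we have $\mathcal H=0$. For $\mathfrak{so}(1,n+1)$ with $n\ge3$, the equality $\mathfrak S=\mathfrak U$ is in [DT14, §1].

For $\mathfrak{su}(1,m+1)$, formula (2) gives $\mathfrak U=3$ if $m=1$, and $\mathfrak U=m^2+3$ if $m\ge2$. These values are attained by non-flat Levi-definite CR structures [Kr16].

**The algebra $\mathfrak{sl}(2,\mathbb C)$.** Here $\mathfrak U=2$. Take a standard triple $e,h,f$ with $\mathfrak p=\mathbb Ch+\mathbb Ce$. Put $x=e+f$ and $y=h+ix$. These form a real basis modulo $\mathfrak p$, and $[y,x]=-2x+4e$.

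Define $\kappa(y,x)=4e$. This has degree 3, so $\partial^*\kappa=0$ for degree reasons. Applying (F3) to $\mathbb Rx+\mathbb Ry$ gives $\mathfrak S=2$.

**The algebra $\mathfrak{sp}(1,m+1)$, $m\ge1$.** Here $\mathfrak U=2m^2+m+8$. This is the dimension of
$$\mathfrak f=\mathfrak{sp}(m)\oplus\mathfrak{su}(1,2).$$
Use the symmetric decompositions
$$\mathfrak{sp}(m)=\bigl(\mathfrak{sp}(1)'\oplus\mathfrak{sp}(m-1)\bigr)\oplus\mathbb H^{m-1},\qquad \mathfrak{su}(1,2)=\bigl(\mathfrak{sp}(1)''\oplus\mathfrak u(1)\bigr)\oplus\mathbb H .$$
Let $\Delta$ be the diagonal in $\mathfrak{sp}(1)'\oplus\mathfrak{sp}(1)''$. Filter $\mathfrak f$ by
$$\mathfrak f^1=0,\quad\mathfrak f^0=\Delta\oplus\mathfrak{sp}(m-1)\oplus\mathfrak u(1),\quad\mathfrak f^{-1}=\mathfrak f^0\oplus\mathbb H^{m-1}\oplus\mathbb H,\quad\mathfrak f^{-2}=\mathfrak f .$$

Let $I_1,I_2,I_3$ be the standard basis of $\mathfrak{sp}(1)$. By invariance of the Killing form, the $\mathfrak{sp}(1)$-part of the bracket on each quaternionic summand is $c\sum_a\langle I_ax,y\rangle I_a$. The constant $c$ is positive for the compact algebra and negative for the noncompact one.

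Identify $\mathfrak f/\mathfrak f^{-1}$ with $\mathfrak{sp}(1)$ by $(q',q'')\mapsto q'-q''$. The two signs now agree. After rescaling the summands, the negative part of $\operatorname{gr}\mathfrak f$ is the definite quaternionic Heisenberg algebra $\mathfrak g_-$. The algebra $\mathfrak f^0$ acts on it faithfully, through $\mathfrak{sp}(1)\oplus\mathfrak{sp}(m)\subset\mathfrak g_0$. So Lemma 6.1 applies.

A faithful self-dual representation of $\mathfrak{sp}(2m,\mathbb C)\oplus\mathfrak{sl}(3,\mathbb C)$ has dimension at least $2m+6$. Hence $\mathfrak f_{\mathbb C}$ does not embed in $\mathfrak g_{\mathbb C}=\mathfrak{sp}(2m+4,\mathbb C)$. The geometry is therefore not flat, and $\mathfrak S=\mathfrak U$.

### 6.2 Complex algebras of rank two, viewed as real

Conjugation exchanges the two ideals of $\mathfrak g_{\mathbb C}$, so $d_V=1$ for every component.

We claim that $\Theta=\emptyset$. By (1), $\langle\mu,\alpha_i^\vee\rangle=0$ only if $w^{-1}\alpha_i$ is a simple root orthogonal to $\lambda$. It suffices to find an ideal in which this fails at both nodes.

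In type $A_2$, take the ideal containing $\lambda$. In types $C_2$ and $G_2$, take the ideal containing $\alpha_j$. There $w^{-1}$ is a simple reflection or a nontrivial rotation, and it sends no simple root to a simple root.

So all components have the same $\mathfrak U_V$, and it suffices to find one satisfying $(*)$.

In types $A_2$ and $C_2$, let $j$ be the first crossed node, and let $j'$ be its partner in the other ideal. Then $(jj')$ is proper. Its weight $\nu=-\bar\lambda+(r_j+2)\bar\alpha_j$ equals $2\bar\alpha_1-\bar\alpha_2$ if $j=1$, and has positive $\bar\alpha_2$-coefficient if $j=2$. In both cases its degree is positive.

In type $G_2$, take $w$ in the ideal containing $\lambda$.

- If node 1 is crossed, use $(12)$. It has $\nu=4\bar\alpha_1$ and $(\beta_1,\beta_2,\gamma)=(\bar\alpha_1,\ 3\bar\alpha_1+\bar\alpha_2,\ \bar\alpha_2)$.
- Otherwise use $(21)$. It has $\nu=-2\bar\alpha_1+\bar\alpha_2$ and $(\beta_1,\beta_2,\gamma)=(\bar\alpha_2,\ \bar\alpha_1+\bar\alpha_2,\ 3\bar\alpha_1+\bar\alpha_2)$.

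Both have positive degree and satisfy $(*)$.

### 6.3 The other non-split algebras of real rank two

A component is proper if $k$ is black. By Proposition 4.1, and using $\mathfrak{su}(2,2)\cong\mathfrak{so}(2,4)$, only two families remain:
$$\mathfrak g=\mathfrak{so}(2,m+2),\ m\ge2\quad(\mathbb K=\mathbb R),\qquad\mathfrak g=\mathfrak{su}(2,m+2),\ m\ge1\quad(\mathbb K=\mathbb C).$$
Their simple restricted roots are $\bar\alpha_1=\varepsilon_1-\varepsilon_2$ and $\bar\alpha_2=\varepsilon_2$.

Up to conjugation, the non-proper components are $(12)$ and $(21)$. The only other candidate is $(13)$ for $\mathfrak{su}(2,3)$, and it has $\nu=-\varepsilon_2$, of negative degree.

For $(12)$ we have $\beta_1=\varepsilon_1-\varepsilon_2$ and $\beta_2=\varepsilon_1$. Also $\gamma=\varepsilon_2$ if $\mathbb K=\mathbb R$, and $\gamma=\varepsilon_1+\varepsilon_2$ if $\mathbb K=\mathbb C$. So $(*)$ holds.

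For $(21)$, condition $(*)$ fails. This component occurs when $\varepsilon_2\in I$. It has $\nu=\varepsilon_2$, so $\Theta=\emptyset$, and (2) gives
$$\mathfrak U_V=\tbinom{m+1}2+4\quad(\mathbb K=\mathbb R),\qquad\mathfrak U_V=m^2+2m+9\quad(\mathbb K=\mathbb C). \tag{4}$$
We construct a non-flat geometry with this many symmetries. For $\mathbb K=\mathbb R$, the construction is an algebraic version of the isotrivially flat causal structures of [Mk17].

**The algebra.** Define $E\in\mathfrak a$ by $\varepsilon_1(E)=-1$ and $\varepsilon_2(E)=0$. The eigenspaces of $\operatorname{ad}E$ for the eigenvalues $0,1,2$ are
$$\mathfrak l=\mathbb RE\oplus\mathfrak u(L),\qquad L\cong\mathbb K^{1,m+1},\qquad\mathfrak z\cong\operatorname{Im}\mathbb K .$$
Here $\mathfrak u$ means $\mathfrak{so}$ when $\mathbb K=\mathbb R$. The bracket $L\times L\to\mathfrak z$ is the imaginary part of the Hermitian form.

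Write $L=\mathbb Ka\oplus\mathbb Kb\oplus\mathbb K^m$ orthogonally, with $\langle a,a\rangle=-1$ and $\langle b,b\rangle=1$. For $z\in\mathbb K$, define real-linear maps that vanish on $\mathbb K^m$ by
$$X_z(\xi a+\eta b)=\bar z\eta\,a+z\xi\,b,\qquad C_z(\xi a+\eta b)=\bar z\bar\eta\,b,\qquad\tilde X_z=X_z+\tfrac2{\sqrt3}\,C_z .$$
In these formulas the bar is complex conjugation. For $\mathbb K=\mathbb C$, also put $T(\xi a+\eta b)=i\xi a+\frac i3\eta b$, again zero on $\mathbb K^m$.

The maps $X_z$ and $T$ lie in $\mathfrak u(L)$. For $\mathbb K=\mathbb C$, the map $C_z$ is trace-free on the real plane $\mathbb Cb$, so it preserves the imaginary part of the form. Thus all these maps are derivations of $L\oplus\mathfrak z$. For $\mathbb K=\mathbb C$, direct calculation gives
$$[\tilde X_y,\tilde X_z]=2\operatorname{Im}(\bar yz)\,T,\qquad[T,\tilde X_z]=\tilde X_{-2iz/3}.$$

Let $\mathfrak c$ be the real span of the $\tilde X_z$, of $\mathfrak u(\mathbb K^m)$, and of $T$ when $\mathbb K=\mathbb C$. It is a Lie algebra, of dimension $\binom m2+1$ or $m^2+3$ respectively. Therefore
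$$\mathfrak f=(\mathbb RE\oplus\mathfrak c)\ltimes(L\oplus\mathfrak z)$$
has the dimension stated in (4).

**The filtration.** The element $Z$ grades $L\oplus\mathfrak z$ and its derivations, so it filters $\mathfrak f$. Choose a unit vector $c\in\mathbb K^m$. We may take the subspaces of $L$ of $\varepsilon_2$-weight $1,0,-1$ to be
$$\mathbb K(a+c),\qquad\mathbb Kb\oplus c^\perp,\qquad\mathbb K(a-c),$$
where $c^\perp$ is taken in $\mathbb K^m$. On $\operatorname{End}_{\mathbb R}L$, the $Z$-degree is the $\varepsilon_2$-weight.

For $v\in c^\perp$, let $R_v\in\mathfrak u(\mathbb K^m)$ send $c$ to $v$ and $c^\perp$ into $\mathbb Kc$. Let $\pi_c$ be the orthogonal projection onto $\mathbb Kc$. Then $\mathfrak c$ is spanned by the following elements, omitting those involving $i$ when $\mathbb K=\mathbb R$.

- The element $i\pi_c$. Its lowest part has degree $-2$ and spans $\mathfrak g_{-2\varepsilon_2}$.
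- The elements $\tilde X_z+R_v$. Since $C_z$ has degree 0, the lowest part is the degree $-1$ part of $X_z+R_v\in\mathfrak u(L)$. It sends $a+c$ to $zb+v$, so these parts fill $\mathfrak g_{-\varepsilon_2}$.
- The element $T+i\pi_c$ and the algebra $\mathfrak u(c^\perp)$. These lie in $\mathfrak m$.

So $\operatorname{gr}\mathfrak f$ is a subalgebra of $\mathfrak g$ containing $\mathfrak n_-$, and Lemma 6.1 applies.

**Non-flatness.** Suppose the geometry is flat, and let $\iota:\mathfrak f\to\mathfrak g$ be the resulting embedding. By (F4), we may assume that the semisimple part of $\iota(E)$ is $E$. Then $\iota(L)=L$ and $\iota(\mathfrak c)\subset\mathfrak l$. So $\tilde X_1$ is conjugate in $GL_{\mathbb R}(L)$ to an element of $\mathfrak l$.

If $\mathbb K=\mathbb R$, the eigenvalues of $\tilde X_1$ are $\sqrt3$, $-1/\sqrt3$ and $0$. This set is not symmetric about any point. The spectrum of every element of $\mathbb R\oplus\mathfrak{so}(L)$ is symmetric about a point, so this is a contradiction.

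If $\mathbb K=\mathbb C$, the nonzero eigenvalues of $\tilde X_1$ are $\pm\sqrt3$ and $\pm1/\sqrt3$, each of real multiplicity one. This is impossible for a complex-linear map.

So the geometry is not flat. We have shown $\mathfrak S\ge\mathfrak U_V$ for every component in these two families. This completes the proof of Theorem A. ∎
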